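# Truncation effects in the boundary flow of the Ising model on a strip at couplings comparable to the cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the TCSA spectrum of the critical Ising model on a strip with a boundary magnetic field $h$. Graham and Watts proposed that truncation at level $n_c$ acts as a change of the coefficients in the Hamiltonian operator. We prove this for $n_c\to\infty$, uniformly in the range $h^2\le Xn_c$ for arbitrarily large $X$, without expanding in $h$ or in $h^2/n_c$. In this range the truncation changes the energy gaps by a finite factor $s_0$. We show that $s_0$ is determined by the dependence of the ground state energy on the cutoff, derive its scaling form, and show that it grows linearly in $h$ when $h^2/n_c$ is large. The proof rests on an inequality between energy levels which holds at every coupling and truncation level.

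*Keywords*: conformal field theory, boundary flows, Hamiltonian truncation, renormalization group

## 1 Introduction

This paper is about the truncated conformal space approach (TCSA) [1] in the regime where the energy scale of the perturbation is as large as the cutoff. The TCSA replaces a Hamiltonian operator $H_0+hH_I$ by its restriction to the states whose level under $H_0$ is at most $n_c$. For boundary flows Graham and Watts suggested (see [2, 3]) that the low energy gaps of this matrix are approximately those of a non-truncated operator

$$H^r=s_0(h,n_c)H_0+s_1(h,n_c)H_I. \tag{1}$$

Tóth [2] tested the suggestion for the critical Ising model on a strip of unit width with a magnetic field on one boundary. He confirmed it to third order in $h$ and first order in $1/n_c$, finding

$$s_0=1+x+\dots,\qquad x=\frac{8h^2}{\pi^2n_c}. \tag{2}$$

His numerical data indicated that (1) remains accurate at strong coupling and that $s_0\propto h$ there. He left the explanation of both observations open.

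Watts [4] proposed that for general boundary flows $s_0$ depends on a single scaling variable, which is $x$ in the present model. He derived (1) to second order in the coupling, and traced the energy rescaling to the level dependence of the truncated vacuum energy. Our formula for $s_0$ is a non-perturbative version of that observation.

Effective Hamiltonian methods [5, 6, 7] give systematic corrections when the coupling is small compared with the cutoff. Konechny and McAteer [8] studied strong coupling mainly numerically, and described analytic control of this regime as out of reach. The mode truncated model can be solved at all couplings [2, 9] because it is quadratic. The TCSA matrix is not quadratic, since the cutoff on the total level couples all the modes.

We answer two questions: 1. Does (1) remain valid when $x$ is not small? 2. What is $s_0$ in this regime? We prove that (1) becomes exact as $n_c\to\infty$, uniformly on every bounded range of $x$. In units of the level spacing,

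$$s_0=1+E_0(n_c-1)-E_0(n_c),$$

where $E_0(n_c)$ is the TCSA ground state energy.

Some of our tools are standard. Parity sectors and pull-through formulae are familiar from spin-boson models (see e.g. [10]). We also use Kronig's bosonization identity and a virial argument of Rellich–Pohozaev type.

The paper is organized as follows. Section 2 defines the model and states the results. Section 3 derives inequalities at finite truncation level. Section 4 determines the spectrum as $n_c\to\infty$, and Section 5 treats $s_0$. Section 6 discusses what remains open. Three estimates are deferred to the appendices.

## 2 The exact and the truncated spectrum

### 2.1 The free model

We write $N=n_c$ and measure energies in units of $\pi$. The model contains fermion modes $b_n$, $n\ge1$, and two Hermitian operators $a,\chi$ with $a^2=\chi^2=1$. These two anticommute with each other and with the modes. In the notation of [2], $a=-A_2$, $\chi=A_1$ and $b_n^\dagger=(-1)^na(n\pi)$. The level operator is

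$$L=\sum_{n\ge1}n\,b_n^\dagger b_n .$$

The parity $ia\chi(-1)^{\sum b_n^\dagger b_n}$ is $+1$ on the $u$ sector and $-1$ on the $v$ sector of [2]. We label the sectors by this sign.

### 2.2 The perturbed model

The Hamiltonian operator is

$$\mathsf H=L+iga\phi,\qquad \phi=\frac{\chi}{\sqrt2}+\sum_{n\ge1}(b_n+b_n^\dagger),\qquad g=\frac{2\sqrt2\,h}{\pi}>0,$$

so that $x=g^2/N$. Let $\mathcal E_j^\pm(g)$, $j=0,1,\dots$, be the exact levels in the two sectors, measured from the ground state. They are the sums of distinct positive roots of $k\tan\pi k=2\pi g^2$, with an odd number of roots in the $+$ sector and an even number in the $-$ sector [2]. As $g\to\infty$ the roots tend to $\frac12,\frac32,\dots$, which corresponds to the fixed boundary condition.

Let $P_N$ be the projection on $L\le N$. The TCSA matrix is $H_N=P_N\mathsf HP_N$. We denote its eigenvalues in the two sectors, in increasing order, by $E_j^\pm(N)$, and we put

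$$s_0(N,g)=1+E_0^-(N-1)-E_0^-(N).$$

Our main result is that **for every $X<\infty$, every $j$ and both sectors,**

$$\lim_{N\to\infty}\ \sup_{0<g^2\le XN}\ \Bigl|E_j^\pm(N)-E_0^-(N)-s_0(N,g)\,\mathcal E_j^\pm(g)\Bigr|=0. \tag{3}$$

This is (1) with $s_1=hs_0$.

We also show that $e(x)=\lim_{N\to\infty}E_0^-(N)/N$ exists at fixed $x$ and is concave in $\sqrt x$. Wherever $e$ is differentiable, hence for all but countably many $x$,

$$\lim_{N\to\infty}s_0(N,\sqrt{xN})=r(x):=1-e(x)+xe'(x). \tag{4}$$

The scaling function satisfies

$$r(x)=1+x+o(x)\quad(x\to0),\qquad \frac34+\frac{\sqrt x}2\le r(x)\le1+\frac{\sqrt x}2. \tag{5}$$

In estimates we assume that $g^2\le XN$ and that $N$ is large. Constants $C$ may depend on $X$. Only the modes $n\le N$ enter $H_N$, so $\|P_Na\phi P_N\|\le\sqrt{N+1/2}$ and $\|H_N\|\le CN$.

## 3 Results at finite truncation level

### 3.1 A lower bound for the first excited level

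We need a larger family of models. Take finitely many modes with frequencies $0<\omega_1\le\omega_2\le\dots$, weights $0\le\nu_1\le\nu_2\le\dots$ and couplings $w_i>0$. For $\lambda>0$, restrict

$$\sum_i\omega_ib_i^\dagger b_i+iga\Bigl[\lambda\chi+\sum_iw_i(b_i+b_i^\dagger)\Bigr]\quad\text{to}\quad\sum_i\nu_ib_i^\dagger b_i\le N. \tag{6}$$

Eigenvalues which do not exist are set to $+\infty$. For all $g$ and $N$ we have

$$E_1^\pm(N)\ \ge\ E_0^\mp(N-\nu_1)+\omega_1. \tag{7}$$

We prove this by induction on the number of modes. If $N<\nu_1$ the left-hand side is infinite. For one mode and $N\ge\nu_1$, each sector is a $2\times2$ matrix with diagonal entries $\pm g\lambda$ and $\omega_1\mp g\lambda$. Thus $E_1^\pm\ge\omega_1\mp g\lambda$, while $E_0^\mp(N-\nu_1)\le\mp g\lambda$.

For several modes, raise $(\omega_1,\nu_1)$ to $(\omega_2,\nu_2)$ and mark the new eigenvalues with a tilde. Put $N'=N+\nu_2-\nu_1$. Since $0\le b_1^\dagger b_1\le1$, the min-max principle gives

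$$E_j^\pm(N)\le\tilde E_j^\pm(N),\qquad \tilde E_j^\pm(N')\le E_j^\pm(N)+\omega_2-\omega_1 .$$

In the new model the mode $w_2b_1-w_1b_2$ decouples. Let $\hat E$ denote the eigenvalues without it. The spectrum in the $\pm$ sector then consists of the numbers $\hat E_j^\pm(N')$ and $\hat E_j^\mp(N'-\nu_2)+\omega_2$. By induction all of these, except possibly $\hat E_0^\pm(N')$, are at least $\hat E_0^\mp(N'-\nu_2)+\omega_2$. Hence $\tilde E_1^\pm(N')\ge\tilde E_0^\mp(N-\nu_1)+\omega_2$, and (7) follows.

### 3.2 Sum rules

Let $H$ be a parity preserving self-adjoint operator which is bounded below. Let $b$ be a mode and put $\alpha=w/2\lambda$. Suppose that $b-\alpha\chi$ and $b^\dagger-\alpha\chi$ preserve the domain of $H$ and that

$$[H,b-\alpha\chi]=-\omega b,\qquad [H,b^\dagger-\alpha\chi]=\omega b^\dagger. \tag{8}$$

This holds, for example, for a mode of weight zero in (6).

Let $\Omega$ be a normalized eigenvector with eigenvalue $E$. Put $p=H-E$ and let $\sigma$ be the spectral measure of $p$ in the vector $\chi\Omega$. By (8), $(p+\omega)(b-\alpha\chi)\Omega=-\alpha\omega\chi\Omega$, and similarly for $b^\dagger$. Therefore $\sigma$ has no atoms at $\pm\omega$, and

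$$b\,\Omega=\frac{\alpha p}{p+\omega}\chi\Omega,\qquad b^\dagger\Omega=\frac{\alpha p}{p-\omega}\chi\Omega \tag{9}$$

up to vectors in the kernels of $p+\omega$ and $p-\omega$ respectively. The expectation values of $\{\chi,b\}=0$ and $\{b,b^\dagger\}=1$ now give

$$\int\frac{p^2\,d\sigma}{p^2-\omega^2}=0,\qquad \int\frac{p^2\,d\sigma}{(p^2-\omega^2)^2}\le\frac{\lambda^2}{w^2\omega^2}. \tag{10}$$

Suppose also that the min-max values of $H$ satisfy $E_1^\pm\ge E_0^\mp+\omega$, and put $k=E_0^+-E_0^-$. The lower of $E_0^\pm$ is an isolated eigenvalue, and the first sum rule for it forces $|k|<\omega$. So both sectors have simple isolated ground states $\Omega^\pm$.

Choose the phases so that $c=\langle\Omega^+,\chi\Omega^-\rangle\ge0$. The measure $\sigma^\pm$ belonging to $\Omega^\pm$ has an atom of mass $c^2$ at $\mp k$, and the rest of it lies in $p>\omega$. The first sum rule gives $c^2k^2/(\omega^2-k^2)\ge1-c^2$, that is

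$$1-c^2\le k^2/\omega^2. \tag{11}$$

### 3.3 The splitting of the ground states

Let $H^{(M)}$ be the model (6) with the modes $M<n\le N$, with $\omega_n=\nu_n=n$, $w_n=1$, and $\lambda=\lambda_M:=\sqrt{M+1/2}$. It results from absorbing the first $M$ modes into the zero mode, and $H^{(0)}=H_N$. Let $k_M=E_0^+-E_0^-$ be its splitting.

Suppose that $|k_M|<M+1$. By (7) both ground states are simple. Add a mode of frequency $M+1$, weight zero and coupling $w$, apply (7) and (11), and let $w\to0$. Using also $[H^{(M)},\chi]=2ig\lambda_Ma$, we get

$$1-c^2\le\frac{k_M^2}{(M+1)^2},\qquad 2g\lambda_M=\|(H^{(M)}-E_0^-)\chi\Omega^-\|\le|k_M|\Bigl(1+\frac{\|H^{(M)}-E_0^-\|}{M+1}\Bigr). \tag{12}$$

Hence $k_M$ never vanishes. For small $g$ it equals $2g\lambda_M+O(g^2)$, so it is positive for all $g$. In particular the ground state of $H_N$ always lies in the $-$ sector.

Appendix B proves a quantitative version. There are $c_1,\delta,M_0>0$, depending only on $X$, such that

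$$k_M\ge c_1\min(M,\,g\sqrt M)\qquad\text{for }M_0\le M\le\delta N. \tag{13}$$

## 4 The spectrum at large truncation level

If (3) failed, the difference in it would stay away from zero along a sequence $(N,g)$ with $N\to\infty$, on which $g$ either is bounded or tends to infinity. Fix such a sequence and put $E=E_0^-(N)\le0$. We take all limits along a free ultrafilter and show that the difference tends to zero.

### 4.1 The limiting model

Bounded sequences of vectors, modulo those tending to zero, form a Hilbert space, the ultraproduct. Bounded sequences of operators act on it. For Hermitian operators the min-max values of the limit are the limits of the min-max values. We apply this to resolvents.

Call $L'$ *admissible* if $L'=\Lambda+\sum_{n>M}nb_n^\dagger b_n$, where $\Lambda$ is an even Hermitian polynomial in $\chi$ and the first $M$ modes which has integer spectrum. Both $M$ and $\Lambda$ are independent of $N$. Let $H_N[L']$ be the restriction of $L'+iga\phi$ to $L'\le N$. For example, $H_N[L+1]=H_{N-1}+1$.

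Appendix C shows that $H_N[L']-E$ is bounded below uniformly in $N$. It also shows that the limits of the resolvents, extended by zero and taken at a common large negative point, satisfy

$$\mathbf R[L]-\mathbf R[L']=\mathbf R[L']\,(1+W)(L'-L)\,\mathbf R[L], \tag{14}$$

with a bounded operator $W\ge0$ which depends on $L'$ only through $M$.

By (14) and its adjoint, all the $\mathbf R[L']$ have the same range $\mathcal D$. On the closure $\mathcal L$ of $\mathcal D$ they are resolvents of self-adjoint operators $\mathbf H[L']$. We write $\mathbf H=\mathbf H[L]$.

Call a finite linear combination $\gamma$ of $\chi,b_n,b_n^\dagger$ a *bulk* operator if $\{\gamma,\phi\}=0$. If moreover $\gamma=\gamma^\dagger$ and $\gamma^2=1$, then

$$\gamma H_N[L']\gamma=H_N[\gamma L'\gamma]. \tag{15}$$

So bulk operators preserve $\mathcal D$. They are norm dense among all linear combinations, because the coefficients of $\phi$ are not square summable. Hence the algebra $\mathcal A$ generated by $\chi$ and the modes preserves $\mathcal L$, and (14) becomes

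$$\mathbf H[L']=\mathbf H+\rho\,(L'-L),\qquad \rho=\mathbf H[L+1]-\mathbf H\ge1. \tag{16}$$

The bounded operator $\rho$ commutes with $\mathcal A$, by (15) applied to $L$ and $L+1$. Appendix C also gives

$$\rho=\text{the compression to }\mathcal L\text{ of }\ \lim\Bigl(1-\frac{L+E}{2N}\Bigr). \tag{17}$$

We do not yet know that $\rho$ is a number, so we work with

$$\mathbf K=\rho^{-1/2}\mathbf H\rho^{-1/2}\ge0,\qquad \mathbf K[L']=\mathbf K+L'-L .$$

By (15) and (16), bulk operators preserve the domain of $\mathbf K$ and obey the free equation of motion

$$[\mathbf K[L'],\gamma]=[L',\gamma]. \tag{18}$$

Suppose that after an orthogonal transformation of the low modes $L'$ is diagonal with positive integer frequencies. The modes which do not occur in $\phi$ will be called spectators. With the spectators empty, $H_N[L']$ is a model (6) with $\nu_i=\omega_i$. Let $\kappa_j^\pm$ be the min-max values of $\mathbf K[L']$ with the spectators empty. Then

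$$\kappa_1^\pm\ge\kappa_0^\mp+\omega_1. \tag{19}$$

To see this, subtract $s[1-(L'+E)/2N]$ from $H_N[L']$, for real $s$. This only rescales the frequencies and adds a constant, so (7) still applies. By (17) the limit is $\rho^{1/2}(\mathbf K[L']-s)\rho^{1/2}$, whose level number $j$ is negative exactly when $\kappa_j<s$. The right-hand side of (7) is the same construction for $L'+\omega_1$. Thus $\kappa_1^\pm<s$ implies $\kappa_0^\mp+\omega_1<s$, which is (19).

### 4.2 The flow to the fixed boundary condition

In Sections 4.2–4.4 we assume that $g\to\infty$.

We interpolate between the models $H^{(M)}$. Put $\chi_0=\chi$ and $\lambda_M\chi_M=\lambda_{M-1}\chi_{M-1}+b_M+b_M^\dagger$. Rotate the pair $(\chi_{M-1},\,b_M+b_M^\dagger)$, keeping $b_M-b_M^\dagger$ fixed. This gives operators $\chi(t)$, $b(t)$ with

$$\lambda_M\chi_M=\lambda\chi(t)+\sqrt t\,\bigl(b(t)+b(t)^\dagger\bigr),\qquad\lambda^2=M+\tfrac12-t,\qquad0\le t\le1 .$$

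Here $b(1)=b_M$, and $d_M:=b(0)$ is a spectator. Define

$$L_{M,t}=\sum_{n<M}n\,d_n^\dagger d_n+M\,b(t)^\dagger b(t)+\sum_{n>M}n\,b_n^\dagger b_n .$$

Then $L_{M,0}=L_{M+1,1}$ corresponds to $H^{(M)}$. Let $k=k(M,t)=\kappa_0^+-\kappa_0^-$ be the splitting of $\mathbf K[L_{M,t}]$ with $d_1,\dots,d_{M-1}$ empty.

For large $M$ and all $t$ we have

$$k\ge c_2M \tag{20}$$

with some $c_2>0$. Indeed, take $t=1$ and the integer $n$ with $0\le\kappa_0^-+n<1$. The operator $\mathbf H[L_{M,1}+n]$ is nonnegative in the $-$ sector. By (13) at truncation level $N-n$, it is at least $c_1(M-1)$ in the $+$ sector. Hence $k(M,1)\ge c_1(M-1)/\|\rho\|-1$. For other $t$ use $\|L_{M,t}-L_{M,1}\|=O(\sqrt M)$.

Let $t>0$. By (18) and (19), Section 3.2 applies with $\chi=\chi(t)$. The sum rules (10) hold for every coupled mode, and (11) holds with $\omega=M$. Define

$$F^\pm(z)=\frac1{\lambda^2}\int\frac{p^2\,d\sigma^\pm}{z-p^2},\qquad \beta(z)=-\frac{\lambda^2}z+\frac t{M^2-z}+\sum_{n>M}\frac1{n^2-z}.$$

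The function $-F^\pm(-y)$ is a Stieltjes function of $y$, with value $1/\lambda^2$ at $y=0$. The reciprocal of a nonzero Stieltjes function has the form $a_0+a_1y+\int y\,d\tau(u)/(y+u)$, with $a_0,a_1\ge0$ and a positive measure $\tau$ [11, Theorem 7.3].

By (10), $F^\pm$ vanishes at each $\omega_i^2$, with derivative at most $1/(w_i^2\omega_i^2)$ in modulus. So $\tau$ has an atom of mass at least $w_i^2$ there. Also, $F^\pm$ has no zero below $M^2$: it is negative below its pole at $k^2$, and decreases to zero on $(k^2,M^2)$. Consequently

$$\frac1{F^\pm(z)}=z\,[\beta(z)+\Sigma^\pm(z)],\qquad \Sigma^\pm(z)=a_1^\pm+\int_{[M^2,\infty)}\frac{d\tau^\pm(u)}{u-z},\qquad\tau^\pm\ge0. \tag{21}$$

In particular $\Sigma^\pm$ is nonnegative and nondecreasing below $M^2$. The position and the residue of the pole of $F^\pm$ at $k^2$ give

$$S:=-\beta(k^2)=\Sigma^\pm(k^2)\ge0,\qquad c^2k^4\beta'(k^2)\le\lambda^2. \tag{22}$$

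If $S=0$, then $\Sigma^\pm\equiv0$ and the last inequality is an equality. In the non-truncated model $S$ would be $1/4g^2$, so $S=0$ characterizes the fixed boundary condition. We now prove that $S=0$.

Since $db/dt=\chi(t)/(4\lambda\sqrt t)$, first order perturbation theory and (9) give

$$\frac{d\kappa_0^\pm}{dt}=\frac M{4\lambda^2}\int\frac{p\,d\sigma^\pm}{p+M}.$$

Separating the atoms at $\mp k$, we find

$$\frac{dk}{dt}=-\frac{c^2M^2k}{2\lambda^2(M^2-k^2)}+\Delta,\qquad \Delta=\frac M{4\lambda^2}\int\frac{|p|}{|p|+M}\,d(\sigma^+-\sigma^-).$$

The atoms cancel in $\Delta$. Together with (22) this gives

$$\frac{dS}{dt}=-\frac{M^2}{k^2(M^2-k^2)}\Bigl(1-\frac{c^2k^4\beta'}{\lambda^2}\Bigr)-2k\beta'\Delta\ \le\ 2k\beta'|\Delta|, \tag{23}$$

where $\beta'=\beta'(k^2)$.

Put $\epsilon=k/M$. As $M\to\infty$, uniformly in $t$ and for $\epsilon$ in compact subsets of $(0,1)$,

$$-M\beta(k^2)=\frac{1-\epsilon\,\mathrm{artanh}\,\epsilon}{\epsilon^2}+o(1),\qquad M^3\beta'\le\frac1{\epsilon^4}+\frac1{2(1-\epsilon^2)}+o(1).$$

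The function $\beta$ increases on $(0,M^2)$, and $0.85\,\mathrm{artanh}\,0.85>1$. So (20) and (22) confine $\epsilon$ to $[c_2,0.85]$ for large $M$. We distinguish two cases.

*Case $\epsilon\le2/3$.* Without their atoms, $\sigma^+$ and $\sigma^-$ have the same mass $1-c^2\le\epsilon^2$, and the integrand of $\Delta$ lies in $[\frac12,1]$ on their supports. So $|\Delta|\le\epsilon^2M/8\lambda^2$. Here $1-\epsilon\,\mathrm{artanh}\,\epsilon\ge0.46$, and therefore

$$\frac{dS}{dt}\le\frac SM\left[\frac1{4\cdot0.46}\Bigl(\epsilon+\frac{\epsilon^5}{2(1-\epsilon^2)}\Bigr)+o(1)\right]\le\frac{S}{2M}.$$

*Case $\epsilon\ge2/3$.* An elementary integral gives

$$\Delta=\frac1{2\pi}\int_0^\infty\frac{M^2}{y^2+M^2}\,\bigl[F^-(-y^2)-F^+(-y^2)\bigr]\,dy .$$

Since $0\le\Sigma^\pm(-y^2)\le S$, the bracket is at most $S/(y\beta(-y^2))^2$ in modulus. With $y=M\tan\varphi$ we have $y^2\beta(-y^2)=M(1+\varphi\tan\varphi)+O(1)$, uniformly in $\varphi$. Using $\varphi+\cot\varphi\ge\pi/2$, we obtain

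$$|\Delta|\le(1+o(1))\frac{SM}{2\pi}\int_0^{\pi/2}\frac{d\varphi}{(\varphi+\cot\varphi)^2}\le(1+o(1))\frac{SM}{\pi^2}.$$

The convex function $\epsilon^{-3}+\epsilon/(2-2\epsilon^2)$ is less than $4$ at both ends of $[2/3,0.85]$. Hence $dS/dt\le(8/\pi^2+o(1))\,S/M$.

In both cases $dS/dt\le0.9\,S/M$ for large $M$. Moreover $k(M+1,1)\le0.85(M+1)<M$, so $d_M$ is empty in both ground states at $t=0$, and $S(M,0)=S(M+1,1)$. For a fixed large $M$ and any $M'>M$ it follows that

$$S(M,1)\le C\,(M'/M)^{0.9}\,S(M',1).$$

By (20), $S(M',1)\le\lambda^2/k^2\le C/M'$. Letting $M'\to\infty$ gives $S(M,1)=0$.

### 4.3 The fixed boundary states

Fix this $M$ and put $L'=L_{M,1}$, with zero mode $\chi'=\chi_{M-1}$. Consider the norm convergent series

$$\eta^\dagger=\frac\lambda k\chi'+\sum_{n\ge M}\Bigl(\frac{b_n^\dagger}{k-n}+\frac{b_n}{k+n}\Bigr).$$

Since $\beta(k^2)=0$, we have $\{\eta,\eta^\dagger\}=4k^2\beta'$. By (9), $\langle\Omega^+,\eta^\dagger\Omega^-\rangle=(ck/2\lambda)\{\eta,\eta^\dagger\}$. Equality holds in (22), so the square of this matrix element equals $\{\eta,\eta^\dagger\}$. Therefore $\eta\Omega^-=0$.

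For $f(y)=\sum_{n\in\mathbb Z}f_ne^{iny}$ on $(0,2\pi)$ put

$$\psi(f)=f_0\frac\chi{\sqrt2}+\sum_{n\ge1}(f_nb_n^\dagger+f_{-n}b_n).$$

Let $D=-i\,d/dy$ with antiperiodic boundary conditions. Define a finite rank perturbation $D'$ of it by $\psi(D'f)=\psi(Df)+[L'-L,\psi(f)]$. Bulk operators correspond to trigonometric polynomials with $f(0)=0$. Taking the closure of (18) gives

$$[\mathbf K[L'],\psi(f)]=\psi(D'f) \tag{24}$$

for $f$ in the Sobolev space $H_0^1(0,2\pi)$, which has codimension one in the domain of $D$.

The operator $\eta$ supplies the missing direction. The coefficients of $\eta^\dagger$ satisfy $(nf_n+1)\in\ell^2$, so $f\in H^1(0,2\pi)$ and $f(0)\ne f(2\pi)$. Their symmetric sum is $-2k\beta(k^2)=0$, so $f$ is antiperiodic. The coefficients of $Df$ are $nf_n+1$, and $[L',\eta^\dagger]=k\eta^\dagger-\phi$ termwise. Thus $D'f=kf$.

Any product of operators $\psi(f)$ with $f$ in the domain of $D$ is a sum of terms $Y$ and $Y\eta$, where $Y$ involves only $H_0^1$. Since $\eta\Omega^-=0$, equation (24) holds for all such $f$ on the vectors obtained by applying these products to $\Omega^-$.

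Now $\Omega^-$ is the simple ground state of $\mathbf K[L']$. So the negative modes of $D'$ annihilate it, and $D'$ has no zero mode. Hence $\mathcal L_0=\overline{\mathcal A\Omega^-}$ is a Fock space, on which $\mathcal A$ acts irreducibly. It reduces $\mathbf K[L']$, which has compact resolvent there. The same is then true of $\mathbf K$, and $[\mathbf K,\psi(f)]=\psi(Df)$ on $\mathcal L_0$. The negative modes of $D$ annihilate the ground state of $\mathbf K$ in $\mathcal L_0$. So on $\mathcal L_0$ the operator $\mathbf K$ is, up to a constant, the free Hamiltonian with mode energies $\frac12,\frac32,\dots$

### 4.4 Absence of further states

We show that $\mathcal L_0=\mathcal L$. Put $\bar b_m=m^{-1/2}\sum_{n\le m}b_n$ and $\tilde L_m=L+\sum_{n<m}\bar b_n^\dagger\bar b_n$. By induction,

$$\tilde L_m=m\,\bar b_m^\dagger\bar b_m+\sum_{n>m}n\,b_n^\dagger b_n+(\text{spectators of frequencies }2,\dots,m).$$

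We have $\mathbf K[\tilde L_m]\ge0$. By (19), with the spectators empty it has at most one level below $m$ in each sector.

Let $\mathcal L'\neq0$ be a subspace which reduces $\mathbf K$, $\mathcal A$ and the parity. Let $\varepsilon_m$ be the bottom of the spectrum of $\mathbf K[\tilde L_m]$ on $\mathcal L'$. The operator $\gamma=i(\bar b_m-\bar b_m^\dagger)$ is bulk, so

$$\gamma\,\mathbf K[\tilde L_m]\,\gamma=\mathbf K[\tilde L_m]+m(1-2\bar b_m^\dagger\bar b_m).$$

Along a minimizing sequence we therefore have $\limsup\langle\bar b_m^\dagger\bar b_m\rangle\le\frac12$, which gives $\varepsilon_{m+1}\le\varepsilon_m+\frac12$.

The minimizing vectors may be taken with definite parity and empty spectators. Applying the normalized bulk operator $\chi-(\bar b_m+\bar b_m^\dagger)/\sqrt{2m}$ changes the parity at an energy cost $O(\sqrt m)$. So for large $m$, in each sector $\mathcal L'$ contains a state with empty spectators and energy at most $m/2+O(\sqrt m)<m$. Two orthogonal subspaces of this kind cannot exist, and hence $\mathcal L=\mathcal L_0$.

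Since $\rho$ commutes with the irreducible algebra $\mathcal A$, it is a number. Thus $\mathbf H=\rho\mathbf K$, and (16) with $L'=L+1$ gives $\rho=\lim s_0$. The ground state has parity $-$ by Section 3.3. It follows that $\lim(E_j^\pm-E)=\rho\,\mathcal E_j^\pm(\infty)$, as required.

### 4.5 Bounded coupling

If $g$ is bounded, then $E$ and the interaction are $O(\sqrt N)$. So (16) and (17) give $\lim s_0=\rho=1$.

The matrix $H_N$ is a restriction of the mode truncated operator $H^{MT}$, which contains the modes $n\le N$ and has no cutoff on the level. Hence $E_j^\pm\ge E_j^{MT,\pm}$. The gaps of $H^{MT}$ tend to the exact ones, uniformly for bounded $g$, by its explicit quantization condition [2].

Let $\Phi$ be one of a fixed number of lowest eigenvectors of $H^{MT}$, with eigenvalue $E'$. From $(H^{MT}-E'+n)b_n\Phi=iga\Phi$ we get $\|b_n\Phi\|\le C/n$. Commuting a second mode through this equation gives $\|b_mb_n\Phi\|\le C/nm$. Therefore

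$$\langle\Phi,L(1-P_N)\Phi\rangle=\sum_{n\le N}n\|(1-P_{N-n})b_n\Phi\|^2\le\sum_{n,m\le N}\frac{nm\|b_mb_n\Phi\|^2}{N-n+1}\le\frac{C\ln^2N}N .$$

The interaction and the ground state energy are $O(\sqrt N)$, so $(1-P_N)\Phi$ tends to zero in the energy norm of $H^{MT}$. Using the vectors $P_N\Phi$ as trial states gives $E_j^\pm\le E_j^{MT,\pm}+o(1)$. This completes the proof of (3).

## 5 The function $s_0$

Let $\langle L\rangle=E-g\,\partial_gE$ be the expectation value of $L$ in the TCSA ground state $\Omega$. Along every sequence $\rho=\lim s_0$ is a number. So (17) gives, uniformly for $g^2\le XN$,

$$s_0=1-\frac{E+\langle L\rangle}{2N}+o(1)=1-\frac EN+\frac{g\,\partial_gE}{2N}+o(1). \tag{25}$$

To show that $e(x)$ exists, fix $n$ and put $q=\lfloor N/n\rfloor$. Group the first $qn$ modes into consecutive blocks of length $q$. Raise the frequencies and weights in block $j$ to $jq$, and keep only the symmetric mode of each block. The result is $q$ times the TCSA matrix at level $n$ and coupling $g/\sqrt q$, except for the coefficient of $\chi$. Hence

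$$E(N,g)\le q\,E(n,g/\sqrt q)+g\sqrt{q/2}.$$

For $e_N(x)=E(N,\sqrt{xN})/N$ this implies $\limsup_Ne_N(x)\le e_n(x)+\sqrt{x/2n}$. Taking the lower limit in $n$ shows that $e_N$ converges. Each $e_N$ is concave in $\sqrt x$, so the derivatives converge wherever $e$ is differentiable. Then (25) gives (4).

The bound on the interaction gives $E\ge\langle L\rangle-g\lambda_N$. The trial state $(1-iaP_N\phi/\lambda_N)|0\rangle$ gives $E\le-g\lambda_N+N/4+o(N)$. So $0\le\langle L\rangle\le N/4+o(N)$, and (25) gives the two inequalities in (5).

For small $x$ we use the definition of $W$ in Appendix C, which says that

$$r(x)-1=\lim\frac{g^2}{N-E}\|\Pi_NB^\dagger\Omega\|^2 .$$

Here $B=\sum_nb_n$ and $\Pi_N$ projects on level $N$. By (A.1)–(A.3),

$$(N-E)\Pi_NB^\dagger\Omega=\Pi_NB^\dagger(N-L)\Omega+O(\sqrt xN)+o(N),\qquad\|\Pi_NB^\dagger(N-L)\|\le N .$$

Both $|E|$ and $\langle L\rangle$ are $O(\sqrt xN)$. So, up to a vector of norm $O(x^{1/8})$, the state $\Omega$ lies in the levels $L\le x^{1/4}N$. On the levels below $N/2$ the map $\Pi_NB^\dagger$ is isometric, since the mode it creates is the highest occupied one. Hence $\|\Pi_NB^\dagger\Omega\|\to1$ as $x\to0$, and $r(x)=1+x+o(x)$. This agrees with (2).

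## 6 Discussion

We have proved that the TCSA spectrum of the boundary Ising model is described by (1) on every bounded range of $x=8h^2/\pi^2n_c$. The ratios of the gaps converge to the exact ones throughout this range. The gaps themselves converge when $h=o(\sqrt{n_c})$, and at fixed $x$ they are multiplied by $r(x)$. For large $x$ this factor is $\sqrt2\,h/(\pi\sqrt{n_c})+O(1)$. This accounts for the linear growth of $s_0$ seen in [2] and for the decrease of its slope with $n_c$. The factor can be removed without knowing the exact solution, since it needs only the ground state energies at two neighbouring truncation levels.

The result has several limitations.

- The proof gives no rate of convergence in (3). For this reason it does not detect the correction of relative order $1/n_c$ to $s_1/s_0$ found in [2].
- We have not excluded a countable set of $x$ at which $e$ has a corner. Equations (3) and (25) hold at such points as well.
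- The second flow seen in [2, 3, 8] is not described here. By (3), it can only occur when $h^2/n_c\to\infty$.

The formula for $s_0$ makes sense for any boundary flow, and it would be interesting to know whether it holds in other minimal models. Our derivation of (7) uses the Pauli principle and does not carry over to them directly.

## Appendix A. Estimates for the highest levels

For $M\ge0$ put

$$B=\sum_{n>M}b_n,\qquad \mathcal N=\sum_{n>M}b_n^\dagger b_n,\qquad L_>=\sum_{n>M}nb_n^\dagger b_n,\qquad \mathsf H_>=L_>+iga(B+B^\dagger).$$

Let $\Pi_\ell$ project on $L_>=\ell$. On this level $\mathcal N\le\sqrt{2\ell}$ and $\mathcal N\le\ell/(M+1)$. Different $b_n$ map it to different levels, so

$$\|\Pi_\ell B^\dagger\|\le(2\ell)^{1/4},\qquad\|\Pi_\ell B^\dagger(\ell-L_>)\|\le\ell. \tag{A.1}$$

Write $B^\dagger B=\sum_{j\in\mathbb Z}J_j$, where $J_j=J_{-j}^\dagger=\sum_{n>M}b_n^\dagger b_{n+j}$ for $j\ge0$. Kronig's identity (see [12]), with the modes $n\le M$ regarded as a filled sea, reads

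$$\sum_{j\ge1}J_j^\dagger J_j+\tfrac12\mathcal N(\mathcal N+1)=L_>-M\mathcal N .$$

Also $0\le[J_j,J_j^\dagger]\le\mathcal N$ for $j>0$. Hence $\sum_{j\ge-m(M+1)}J_j^\dagger J_j\le(2+m)\ell$ on level $\ell$. Taking adjoints gives

$$\|\Pi_\ell B^\dagger B\Phi\|\le\sqrt{(2+m)\ell}\,\|\Phi\|\qquad\text{if }L_>\le\ell+m(M+1)\text{ on }\Phi. \tag{A.2}$$

Let $N/2\le\ell\le2N$, let $E\le N/4$, and put $\zeta=(\mathsf H_>-E)\Phi$. Since $(B^\dagger)^2=0$,

$$(\ell-E)\Pi_\ell B^\dagger\Phi=\Pi_\ell B^\dagger\bigl[\zeta+(\ell-L_>)\Phi-igaB\Phi\bigr]. \tag{A.3}$$

For $\Phi$ as in (A.2) this implies

$$\|\Pi_\ell B^\dagger\Phi\|\le C_m\|\Phi\|+\frac4N\|\Pi_\ell B^\dagger\zeta\|. \tag{A.4}$$

We also have

$$(\ell-E)\Pi_\ell\Phi=\Pi_\ell\zeta-iga\Pi_\ell(B^\dagger+B)\Phi. \tag{A.5}$$

Suppose now that $L_>\le N$ on $\Phi$ and that $N/2\le N-M\le\ell\le N$. Then $\Pi_\ell B\Phi=0$. So the seminorm $T_\ell(\Phi)=\|\Pi_\ell B^\dagger\Phi\|+\sqrt N\|\Pi_\ell\Phi\|$ satisfies

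$$T_\ell(\Phi)\le C\|\Phi\|+\frac CN\,T_\ell(\zeta). \tag{A.6}$$

It is invariant under $a$ and $\chi$.

For the ground states of $H^{(M)}$ we have $E_0^\pm\le g\lambda_M$, and $\zeta=-ig\lambda_Ma\chi\Omega^\pm$ on the levels up to $N$. If $M\le\delta N$ with $\delta$ small, the last term of (A.6) can be absorbed in the left-hand side, giving

$$T_\ell(\Omega^\pm)\le C. \tag{A.7}$$

For $M=0$, the expectation value of $H_N-E_0^-(N)$ in $(1-\Pi_N)\Omega^-$ equals that in $\Pi_N\Omega^-$. This is at most $CN\|\Pi_N\Omega^-\|^2$, so

$$0\le E_0^-(N-1)-E_0^-(N)\le C. \tag{A.8}$$

## Appendix B. Derivation of (13)

We compare $H^{(M-1)}$ with $H=H^{(M)}$ for $M\le\delta N$. Add to $H$ a decoupled mode $d$ of frequency and weight zero. With $\sin\theta=1/\lambda_M$ put

$$b=\cos^2\tfrac\theta2\;d-\sin^2\tfrac\theta2\;d^\dagger+\tfrac12\sin\theta\;\chi .$$

This is the rotation of Section 4.2. Let $Q$ project on $N-M<L_>\le N$. Then $H^{(M-1)}$ is the restriction of $H+Mb^\dagger b$ to the vectors $\Psi$ with $Qb\Psi=0$.

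Let $E^\pm$ and $\Omega^\pm$ be the ground state energies and vectors of $H$ with $d$ empty. Put $\bar k_M=\min(k_M,M/2)$ and $\epsilon=\bar k_M/M$.

*The $+$ sector.* Here $H\ge E^-+\bar k_M(1-d^\dagger d)$. The lowest eigenvalue of $Mb^\dagger b-\bar k_Md^\dagger d$ is

$$\tfrac12\Bigl[M-\bar k_M-\sqrt{(M-\bar k_M)^2+4M\bar k_M\sin^2\tfrac\theta2}\,\Bigr].$$

Hence

$$E_0^+(H^{(M-1)})\ge E^-+\bar k_M-\frac{\bar k_M\sin^2(\theta/2)}{1-\epsilon}. \tag{B.1}$$

*The $-$ sector.* Write $\chi\Omega^-=c\,\Omega^++Y$. We take $c=\langle\Omega^+,\chi\Omega^-\rangle$ if $k_M<M/2$, and $c=0$ otherwise. In both cases

$$\|Y\|\le2\epsilon,\qquad T_\ell(Y)\le C\epsilon\qquad(N-M\le\ell\le N).$$

In the second case this is (A.7). In the first case (12) gives $\|Y\|\le\epsilon$ and $g\lambda_M\le CN\epsilon$. By (A.7), $T_\ell((\mathsf H_>-E^-)Y)\le C(g\lambda_M+k_M)\le CN\epsilon$, and (A.6) gives the claim. In particular $N\|QY\|^2\le CM\epsilon^2$.

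Take the trial state $\Psi=\Omega^-+\tan\frac\theta2\;d^\dagger Z$ with $Z=-c\,\Omega^+-QY$. It satisfies

$$b\Psi=\bigl(\tfrac12\sin\theta+\sin^2\tfrac\theta2\;\chi d^\dagger\bigr)(1-Q)Y .$$

So $Qb\Psi=0$ and $\|b\Psi\|\le\sin\frac\theta2\,\|Y\|$. Also $\|\Psi\|\ge1$, and

$$\langle Z,(H-E^-)Z\rangle\le\bar k_M(1+2\|Y\|)+CN\|QY\|^2\le\bar k_M(1+C\epsilon).$$

Therefore

$$E_0^-(H^{(M-1)})\le E^-+\bar k_M\tan^2\tfrac\theta2\,(1+C\epsilon). \tag{B.2}$$

Since $\tan^2\frac\theta2=1/4M+O(M^{-2})$, equations (B.1) and (B.2) give

$$k_{M-1}\ge\bar k_M\Bigl(1-\frac1{2M}-\frac{C\epsilon}M-\frac C{M^2}\Bigr).$$

For large $C$ the right-hand side is at most $(M-1)/2$, so the same bound holds for $\bar k_{M-1}$. For $u_M=\sqrt M/\bar k_M$ and $M\ge M_0$ this means

$$u_{M-1}\le(1+CM^{-2})\,u_M+CM^{-3/2}.$$

At $M=\lfloor\delta N\rfloor$ we have $u_M\le C/g$. This follows from (12) if $k_M<M/2$, and from $g^2\le XN$ otherwise. Iterating downwards gives $u_M\le C(g^{-1}+M^{-1/2})$, which is (13).

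## Appendix C. Derivation of (14) and (17)

Here $M$ is fixed, $E=E_0^-(N)$ and $\mu=N-E$. For admissible $L'$, the subspace $L'\le N$ lies in $L\le N+O(1)$, and $L'-L$ is bounded. So (A.8) shows that $H_N[L']-E$ is uniformly bounded below.

By an *edge level* we mean $\ell=N+{}$a fixed integer. Call a bounded sequence $\Phi$ *regular* if $L_>\le N+O(1)$ on it and the part of $(\mathsf H_>-E)\Phi$ below any edge level is $O(\sqrt N)$. Fixed polynomials in $\chi$ and the first $M$ modes preserve regularity.

By (A.1), (A.4) and (A.5), a regular $\Phi$ has $\Pi_\ell\Phi=O(N^{-1/2})$ at edge levels. Cutting it off at an edge level thus preserves both its regularity and its limit. We may therefore use (A.4) with $m=0$, which gives

$$\lim\|\Pi_\ell B^\dagger\Phi\|\le C\lim\|\Phi\|. \tag{C.1}$$

Put $V_\ell=iga\Pi_\ell B^\dagger$. The formula

$$\langle\Phi',W\Phi\rangle=\lim\mu^{-1}\langle V_\ell\Phi',V_\ell\Phi\rangle$$

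defines a bounded positive operator on the closed span of the regular sequences. We extend it by zero. We first show that it does not depend on $\ell$.

### C.1 Independence of the edge level

Put $U=\sum_{n>M}nb_n^\dagger b_{n+1}$ and $A=U-L_>$. The operator $U$ lowers the level by one, and

$$\|U\Pi_\ell\|\le\ell,\qquad[A,B^\dagger]=0,\qquad[B,A]=-B-Mb_{M+1}. \tag{C.2}$$

We claim that $A\Phi$ and $A^\dagger\Phi$ are $o(N)$ for regular $\Phi$. Since $[A,A^\dagger]=O(N)$ on the relevant levels, it suffices to treat $A$. After cutting off, we may assume that $\Phi=P_N\Phi$ and $\zeta=(H_N-E)\Phi=O(\sqrt N)$. By the Cauchy–Schwarz inequality,

$$\|A\Phi\|^2\le N\sum_nn\|(b_{n+1}-b_n)\Phi\|^2 .$$

Split the sum at $m=\lceil N^{2/3}\rceil$. The zero mode and the modes $n\le m$ contribute $O(g\sqrt m)$ to the norm of the interaction. So $H_N\ge E+\sum_{n\le m}nb_n^\dagger b_n-Cg\sqrt m$, and the terms with $n<m$ sum to $O(N^{5/6})$.

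For $n\ge m$ we use the pull-through formula

$$b_n\Phi=R_n(b_n\zeta+iga\Phi),\qquad R_n=(H_{N-n}+n-E)^{-1}P_{N-n}.$$

The variational characterization of the inverse gives $0\le R_{n+1}\le R_n\le1/n$. Hence $n(R_n-R_{n+1})^2\le R_n-R_{n+1}$, and the sum of these differences telescopes. The terms with $n\ge m$ therefore sum to at most $C(N\|\zeta\|^2/m^2+g^2/m)=O(N^{2/3})$. This proves the claim.

By (C.2), $A\Phi/N$ and $A^\dagger\Phi/N$ are regular, and we have just seen that they tend to zero. Commuting $A$ and $A^\dagger$ through $B^\dagger$ and using (C.1), we get

$$U\Pi_{\ell+1}B^\dagger\Phi=N\Pi_\ell B^\dagger\Phi+o(N),\qquad U^\dagger\Pi_\ell B^\dagger\Phi=N\Pi_{\ell+1}B^\dagger\Phi+o(N). \tag{C.3}$$

Together with the bound on $U$, these show that $\|\Pi_\ell B^\dagger\Phi\|$ and $\|\Pi_{\ell+1}B^\dagger\Phi\|$ have the same limit. By polarization $W$ is independent of $\ell$.

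### C.2 Comparison of two truncations

The projection on $L'\le N$ is $P'=\sum_\ell\Pi_\ell p'_\ell$, where $p'_\ell$ projects on $\Lambda\le N-\ell$. Outside finitely many edge levels $p'_\ell$ is $0$ or $1$.

Let $\Psi'=P'\Psi'$ be such that $\Psi'$ and $(H_N[L']-E)\Psi'$ are bounded. Then $\zeta=(\mathsf H_>-E)\Psi'$ satisfies $P'\zeta=O(\sqrt N)$. We show that $\Psi'$ is regular, by induction on the edge level.

Suppose that $\zeta=O(\sqrt N)$ below $\ell$. Then (A.1) and (A.4) give $\Pi_\ell B^\dagger\Psi'=O(1)$. Also $\Pi_\ell B\Psi'=O(1)$, since only boundedly many modes contribute to it. Multiplying (A.5) by $p'_\ell$ gives $\Pi_\ell\Psi'=O(N^{-1/2})$. Then (A.5) itself gives $\Pi_\ell\zeta=O(\sqrt N)$, which completes the step.

Put $\xi'=(1-P')(L'+iga\phi)\Psi'$. All edge components of $\Psi'$ are $O(N^{-1/2})$, so at edge levels

$$\Pi_\ell\Psi'=-\mu^{-1}p'_\ell V_\ell\Psi'+O(N^{-1}),\qquad\Pi_\ell\xi'=(1-p'_\ell)V_\ell\Psi'+O(1). \tag{C.4}$$

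Let $\Psi$, $\xi$ and $p_\ell$ be the corresponding objects for $L$. Then

$$\begin{aligned}\langle H_N[L']\Psi',\Psi\rangle-\langle\Psi',H_N\Psi\rangle&=\langle\Psi',(L'-L)\Psi\rangle-\langle\xi',\Psi\rangle+\langle\Psi',\xi\rangle\\&=\langle\Psi',(L'-L)\Psi\rangle+\frac1\mu\sum_\ell\langle V_\ell\Psi',V_\ell(p_\ell-p'_\ell)\Psi\rangle+o(1).\end{aligned}$$

Since the spectra are integer, $\sum_\ell(p_\ell-p'_\ell)=L'-L$. The limit is therefore $\langle\Psi',(1+W)(L'-L)\Psi\rangle$. Take for $\Psi$ and $\Psi'$ the two resolvents applied to arbitrary bounded sequences. As $(1-P')\Psi$ and $(1-P_N)\Psi'$ tend to zero, we obtain (14).

### C.3 The virial identity

Take $M=0$ and $\Psi$ as above. By (C.2), $[\mathsf H,A]=-U-igaB$. We have $\langle U\rangle=\langle L\rangle+o(N)$ and $2\,\mathrm{Re}\langle igaB\rangle=\langle E-L\rangle+o(N)$. Hence

$$\mathrm{Re}\langle\Psi,[\mathsf H,A]\Psi\rangle=-\tfrac12\langle\Psi,(L+E)\Psi\rangle+o(N).$$

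On the other hand $(H_N-E)\Psi$ is bounded, and $A\Psi$ and $A^\dagger\Psi$ are $o(N)$. So only the component of $\mathsf H\Psi$ at level $N+1$ contributes to the commutator at order $N$. By (C.3) and (C.4),

$$\langle\Psi,[\mathsf H,A]\Psi\rangle=-\langle\Pi_N\Psi,UV_{N+1}\Psi\rangle+o(N)=\frac N\mu\|V_N\Psi\|^2+o(N).$$

Comparing the two expressions shows that $W$ and $-\lim(L+E)/2N$ have the same compression to $\mathcal L$. This is (17).
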